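\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tC}{\widetilde C}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\SSup}{SS}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Novikov inequalities for an arbitrary closed 1-form]{Novikov inequalities for an arbitrary closed 1-form on a manifold with boundary}
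\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Novikov inequalities for every smooth closed 1-form on a compact manifold with boundary. Nothing is assumed about the zeros of the form or about its behaviour at the boundary. This removes all the hypotheses on the form from the Kirwan-Novikov inequalities of Braverman and Silantyev. We also obtain versions for group actions and for constructible sheaves.

The main new ingredient is a Sard theorem for closed 1-forms: a smooth closed 1-form on a compact manifold is exact near its critical set, even when its periods are dense. We determine the smoothness which this requires. In dimension $n\ge3$, if the periods have rank $r$, the theorem holds for local primitives of class $C^k$ exactly when $k\ge\max\{n,(n-1)(r-1)\}$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

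\section{Introduction}

\subsection{The main results}
In \cite[Theorem~1.12]{BS}, Braverman and Silantyev extended the Novikov inequalities \cite{No,BF} to a closed 1-form $\omega$ on a compact manifold $M$ with boundary. They assume that $\omega$ is exact near $\p M$ and satisfies three further conditions (B1)--(B3) there. They also assume that the zeros of $\omega$ form finitely many critical subsets, that $\omega$ has a primitive which vanishes on each of these subsets, and that each subset is minimally degenerate in the sense of Kirwan.

In this paper we remove all these assumptions. For any smooth closed 1-form $\omega$, any compact domain $A\subset\p M$ and any local system $\F$ over any field we prove that
\[
 \cM_{\omega,\F}(\lambda)=\cN_{\omega,\F}(\lambda)+(1+\lambda)\cQ(\lambda),
\]
where $\cQ$ has non-negative coefficients, cf.\ Theorem~\ref{T:main}. Here $\cN_{\omega,\F}$ is the Novikov polynomial of the pair $(M,A)$, and $\cM_{\omega,\F}$ is the sum of the local Poincar\'e polynomials of the connected components of the critical set. These components may meet the boundary and need not be isolated or locally connected. There may be uncountably many of them.

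Several earlier results go beyond the non-degenerate case. For functions with finitely many critical values, Schapira and Tose \cite{ST} proved Morse inequalities with coefficients in a sheaf. Kirwan and Penington \cite{KP} treat smooth functions whose critical set has finitely many components. For infinitely many critical values there is Morse's functional topology \cite{Mo}, recently revisited in \cite{BMS}. Boundary contributions appear in \cite{La} for Morse functions and in \cite{Or} for Morse-Bott functions. For non-exact forms the closest result is that of Fan and Jost \cite{FJ}. They use the Conley indices of finitely many isolated invariant sets, and they require the cohomology class to vanish on each of these sets.

We show that a requirement of the last kind is always fulfilled on the critical set: \emph{a smooth closed 1-form on a compact manifold is exact near its critical set}, cf.\ Theorem~\ref{T:prim}. For the set of zeros, Farber, Kappeler, Latschev and Zehnder \cite[Lemmas~1 and~2]{FKLZ} proved this when the class is integral or the set is a Euclidean neighborhood retract. Our result shows that on a closed manifold their two conditions $(\Lambda2)$ and $(\Lambda2')$ for a Lyapunov 1-form are always equivalent. It needs more smoothness than the Morse-Sard theorem provides for, and Theorem~\ref{T:sharp} gives the exact number of derivatives for every dimension and every rank.

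\subsection{The method of the proof}
If the periods are dense, the critical values of the multivalued primitive are dense too, and Sard's theorem gives no interval of regular values. We use instead the quantitative Sard theorem of Yomdin \cite{Yo}, which covers the critical values in each chart by few short intervals. If the form were not exact near a critical component, these intervals would produce many small periods carried by short loops. A count of lattice points shows that there cannot be so many.

Once exactness is known, we follow Novikov's classical approach: we replace the form by a rational one with the same germ along the critical set and cut the manifold along a regular fiber. What remains is a count of births and deaths of cohomology classes, in the spirit of \cite{Mo,BMS}. The sheaf theory of \cite{KS} takes the place of the Witten deformation used in \cite{BS}.

\subsection{The structure of the paper}
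In Section~\ref{S:main} we state the results and deduce the theorem of \cite{BS}. Section~\ref{S:equiv} contains the equivariant version. In Section~\ref{S:sheaf} we reduce the main theorem to a more general statement about constructible sheaves. Exactness near the critical set is proved in Section~\ref{S:exact}. Section~\ref{S:count} contains two counting lemmas, and Section~\ref{S:proof} completes the proof of the inequalities. In Section~\ref{S:sharp} we find the optimal smoothness.

\section{Preliminaries and the main result}\label{S:main}

\subsection{}
Let $M$ be a compact connected smooth manifold of dimension $n$. Let $A\subset\p M$ be a compact submanifold of codimension zero, with boundary $\p A$. Any of $\p M$, $A$, $\p A$ may be empty. Let $\F$ be a local system of finite dimensional vector spaces over a field $\KK$. We denote by $\G=\F_{M\setminus A}$ the extension by zero of $\F|_{M\setminus A}$, so that $H^\bullet(M;\G)=H^\bullet(M,A;\F)$. All dimensions and their sums are taken in $\Nb=\{0,1,2,\dots,\infty\}$.

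Let $\omega$ be a closed real 1-form on $M$. Its periods form a finitely generated group $\Gamma\subset\RR$, whose rank $r$ is called the \emph{rank} of $\omega$. Our only assumption is that the local primitives of $\omega$ are of class $C^k$ with
\begin{equation}\label{E:reg}
 k\ \ge\ \max\{\,n,\ (n-1)(r-1)\,\}.
\end{equation}
It holds for every smooth form.

\subsection{The critical set}
Let $\nu$ be an outward vector field along $\p M$. Let $\nu'$ be a vector field along $\p A$ which is tangent to $\p M$ and points out of $A$. A point $x$ is \emph{critical} if one of the following holds:
\begin{itemize}
\item[\textbf{(Z1)}] $x\notin\p M$ and $\omega_x=0$;
\item[\textbf{(Z2)}] $x\in\p M\setminus A$, $\omega$ vanishes on $T_x\p M$, and $\omega_x(\nu)\le0$;
\item[\textbf{(Z3)}] $x\in A\setminus\p A$, $\omega$ vanishes on $T_x\p M$, and $\omega_x(\nu)\ge0$;
\item[\textbf{(Z4)}] $x\in\p A$, $\omega$ vanishes on $T_x\p A$, and $\omega_x(\nu')\le0$.
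\end{itemize}
The critical points form a compact set $Z$. Its connected components are the \emph{critical components}. A \emph{normalized primitive} along a component $C$ is a function $h_C$, defined near $C$, such that $dh_C=\omega$ and $h_C|_C=0$. Its germ along $C$ is unique. In \cite{BS} its existence is part of the assumption (C1).

\begin{Thm}\label{T:prim}
If \eqref{E:reg} holds, then $\omega$ is exact in a neighborhood of $Z$, and every critical component has a normalized primitive.
\end{Thm}

The smoothness needed for this is given by the next theorem. Set $k(n,r)=n$ for $n\le2$, and $k(n,r)=\max\{n,(n-1)(r-1)\}$ for $n\ge3$.

\begin{Thm}\label{T:sharp}
Let $n,k\ge1$ and $r\ge0$. The following are equivalent.
\begin{enumerate}
\item For every closed 1-form of rank $r$ with $C^k$ local primitives on a closed $n$-manifold, every component of the set of zeros has a normalized primitive.
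\item $k\ge k(n,r)$.
\end{enumerate}
\end{Thm}

\subsection{The Morse counting polynomial}
The \emph{local cohomology} of a critical component $C$ is
\begin{equation}\label{E:loc}
 H^i_\omega(C)=\varinjlim_{U\supset C}H^i\big(U,\,U\cap\{h_C<0\};\,\G\big),
\end{equation}
where $U$ runs over the open neighborhoods of $C$. If $C$ is disjoint from $A$, one can replace $\G$ by $\F$. We set
\[
 m_i=\sum_C\dim_\KK H^i_\omega(C)\in\Nb,\qquad
 \cM_{\omega,\F}(\lambda)=\sum_i m_i\lambda^i .
\]

\subsection{The generalized Novikov numbers}
Let $\KK(\Gamma)$ be the field of fractions of the group ring $\KK[\Gamma]$. Let $\cL$ be the rank one local system over $\KK(\Gamma)$ whose monodromy along a loop is the period of $\omega$, regarded as an element of the group $\Gamma\subset\KK(\Gamma)^\times$. We set
\[
 \beta_i=\dim_{\KK(\Gamma)}H^i(M;\G\otimes_\KK\cL),\qquad
 \cN_{\omega,\F}(\lambda)=\sum_i\beta_i\lambda^i .
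\]
These numbers depend only on $(M,A)$, $\F$ and the class of $\omega$. For $\KK=\mathbb C$ they are the generic dimensions of the cohomology of $(M,A)$ twisted by $T\omega$, $T\in\RR$, which is the definition used in \cite{BS}; cf.\ Subsection~\ref{SS:facts}.

Our main result is the following.

\begin{Thm}\label{T:main}
Let $\omega$ be any smooth closed 1-form on $M$ or, more generally, any closed 1-form satisfying \eqref{E:reg}. Then there is a polynomial $\cQ(\lambda)=\sum q_i\lambda^i$ with coefficients in $\Nb$ such that
\begin{equation}\label{E:main}
 \cM_{\omega,\F}(\lambda)=\cN_{\omega,\F}(\lambda)+(1+\lambda)\cQ(\lambda).
\end{equation}
\end{Thm}

Thus $m_i=\beta_i+q_i+q_{i-1}$. In particular $m_i\ge\beta_i$, and $q_i$ is finite whenever $m_i$ is finite. By Theorem~\ref{T:sharp}, for $n\ge3$ the bound \eqref{E:reg} cannot be lowered, since below it $\cM_{\omega,\F}$ need not be defined. We work over a field throughout and do not consider torsion numbers.

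\subsection{Corollaries and applications}\label{SS:appl}
We first recover \cite[Theorem~1.12]{BS}. Put $f=\omega(\nu)$ on $\p M$, where $\nu=\p/\p t$ for the collar coordinate $t$ of \cite{BS}. Condition (B2) says that $0$ is a regular value of $f$, so we may take $A=\{f\le0\}$. This set has the same cohomology as the set $U^-=\{f<0\}$ of \cite{BS}. There are no points of type (Z2) or (Z3). If $\omega$ vanishes on $T_x\p A$, then $\omega|_{T_x\p M}=a\,df$ for some $a\in\RR$. Conditions (B1) and (B3) say that $a\ne0$ and that $a$ is not negative. So there are no points of type (Z4) either.

Now let $C$ be a component of a minimally degenerate critical subset. By \cite[Remark~1.6]{BS}, near $C$ we have $h_C(y)=h_0(p(y))-|y|^2/2$. Here $p$ is the projection of the normal bundle of a minimizing manifold $\Sigma\supset C$, this bundle has rank $\ind C$, and $h_0\ge0$. In \eqref{E:loc} it suffices to use the sets $U=\{p(y)\in V,\ |y|<\rho\}$, where $V$ is a neighborhood of $C$ in $\Sigma$ on which $h_0<\rho^2/2$. The inclusion $U\cap\{h_C<0\}\subset U\setminus V$ is a homotopy equivalence. The Thom isomorphism and the continuity of \v Cech cohomology give
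\begin{equation}\label{E:kirwan}
 H^i_\omega(C)\cong\check H^{i-\ind C}\big(C;\F\otimes o(C)\big),
\end{equation}
where $o(C)$ is the orientation system of the normal bundle. By Lemma~\ref{L:comp}, these dimensions add up over the components of a critical subset. Hence our $\cM_{\omega,\F}$ is the polynomial of \cite{BS}, and their theorem is a special case of Theorem~\ref{T:main}.

The boundary terms can often be computed inside the boundary.

\begin{Prop}\label{P:bdry}
Suppose that all points of $C$ are of the same type (Z2), (Z3) or (Z4), and that the inequality in this condition is strict on $C$. Let $H^i_\p(C)$ be the local cohomology, with coefficients in $\F$, of the restriction of $\omega$ to $\p M$ in the first two cases and to $\p A$ in the third. Then $H^i_\omega(C)$ is isomorphic to $H^i_\p(C)$, $H^{i-1}_\p(C)$ and $H^{i-1}_\p(C)$ respectively.
\end{Prop}

\begin{proof}
In the first two cases there is a collar coordinate $u\ge0$ near $C$ such that $h_C=h_C|_{\p M}\pm u$, with the sign $+$ for (Z2). Take $U=V\times[0,\rho)$ with $|h_C|<\rho$ on $V\subset\p M$. For (Z2), the pair $(U,U\cap\{h_C<0\})$ deformation retracts onto $(V,V\cap\{h_C<0\})$.

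For (Z3), the inclusion $U\cap\{h_C<0\}\subset U$ is a homotopy equivalence, so the groups \eqref{E:loc} with coefficients in $\F$ vanish. They also vanish for (Z4), because $h_C|_{\p M}$ has no critical points on $C$. By the exact sequence $0\to\G\to\F\to\F_A\to0$, in both cases $H^i_\omega(C)$ is the local cohomology of $\omega|_A$ in degree $i-1$. For (Z3) this is the assertion. For (Z4) we apply the first case to the manifold $A$.
\end{proof}

\subsection{An example in which (B3) fails}
In \cite[\S1.15]{BS} the form $\omega=d(t^2\sin x)$ on $S^1\times[1,2]$, with trivial $\F$, is used to show that (B3) cannot be dropped: $\omega$ has no zeros, but $\cN_{\omega,\F}=2\lambda$. Here $A=([0,\pi]\times\{1\})\cup([\pi,2\pi]\times\{2\})$. The critical set consists of the two points $(0,1)$ and $(\pi,1)$, both of type (Z4). By Proposition~\ref{P:bdry} each contributes $\lambda$. So \eqref{E:main} holds with $\cQ=0$.

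\section{Equivariant Novikov inequalities}\label{S:equiv}

\subsection{The equivariant series}
Let a compact Lie group $G$ act smoothly on $(M,A)$. Let $\omega$ be a smooth closed 1-form which is basic, that is, invariant and zero on the orbits. Let $\F$ be a local system on the Borel construction $M_G$, for example one given by an equivariant flat bundle. Choose closed $N$-connected free $G$-manifolds $E_N$, $N\ge2$. The form $\omega$ induces a closed form $\omega_N$ on $M_N=(M\times E_N)/G$, and we put $A_N=(A\times E_N)/G$.

The critical components of $\omega_N$ are the sets $(C\times E_N)/G_C$, one for each $G$-orbit of critical components $C$; here $G_C$ is the stabilizer of $C$. In degrees $i<N-1$ the local cohomology of this set is the $G_C$-equivariant version of \eqref{E:loc}, and the Novikov numbers of $(M_N,A_N)$ are computed by equivariant cohomology. So the coefficients of $\cM_{\omega_N,\F}$ and $\cN_{\omega_N,\F}$ stabilize as $N\to\infty$. We denote the limiting series by $\cM^G_{\omega,\F}$ and $\cN^G_{\omega,\F}$.

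\begin{Thm}
For every smooth closed basic 1-form there is a power series $\cQ$ with coefficients in $\Nb$ such that $\cM^G_{\omega,\F}=\cN^G_{\omega,\F}+(1+\lambda)\cQ$.
\end{Thm}

\begin{proof}
Theorem~\ref{T:main} gives a polynomial $\cQ_N$ for each $\omega_N$. The space $\Nb$ is compact and its addition is continuous. So a subsequence of $\cQ_N$ converges coefficientwise, and the limit has the required property.
\end{proof}

\section{Reformulation in terms of constructible sheaves}\label{S:sheaf}

\subsection{The setting}\label{SS:sheafset}
Let $X$ be a connected real analytic $n$-manifold without boundary, with $H_1(X;\ZZ)$ finitely generated. From now on $\G$ is any bounded $\RR$-constructible complex of sheaves of $\KK$-vector spaces on $X$ with compact support. Let $\SSup(\G)$ be its microsupport. Fix a closed conic set $\Lambda\subset T^*X$ such that
\begin{equation}\label{E:Lam}
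 \SSup(\G)\ \subset\ \Lambda\ \subset\ \bigcup_S T^*_SX,
\end{equation}
where $S$ runs over finitely many relatively compact subanalytic submanifolds. One can always take $\Lambda=\SSup(\G)$, cf.\ \cite[\S8.4]{KS}.

For a closed 1-form $\omega$ on $X$ we put $Z=\{x:\omega_x\in\Lambda\}$. This is a compact set. We define $H^i_\omega(C)$, $m_i$ and $\beta_i$ by the formulas of Section~\ref{S:main}. Then
\begin{equation}\label{E:loc2}
 H^i_\omega(C)=H^i\big(C;\,R\Gamma_{\{h_C\ge0\}}(\G)|_C\big).
\end{equation}

\begin{Thm}\label{T:sheaf}
Suppose that $\omega$ satisfies \eqref{E:reg}. Then $\omega$ is exact near $Z$, every component of $Z$ has a normalized primitive, and there are $q_i\in\Nb$ such that $m_i=\beta_i+q_i+q_{i-1}$ for all $i\in\ZZ$.
\end{Thm}

This extends the inequalities of \cite{ST} to arbitrary smooth closed 1-forms. It also covers manifolds with corners and compact subanalytic sets.

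\subsection{Facts about sheaves}\label{SS:facts}
We use the following results from \cite{KS}.
\begin{itemize}
\item[\textbf{(S1)}] If $h$ is of class $C^1$ and $dh_x\notin\SSup(\G)$, then $R\Gamma_{\{h\ge h(x)\}}(\G)_x=0$ (Proposition~5.1.1). A complex whose microsupport lies in the zero section has locally constant cohomology sheaves (Proposition~5.4.5).
\item[\textbf{(S2)}] The cohomology of a compact subanalytic set with coefficients in an $\RR$-constructible complex is finite dimensional (\S8.4).
\item[\textbf{(S3)}] $\G$ is represented by a bounded complex of compactly supported sheaves with finite dimensional stalks, which are constant on the open simplices of a triangulation (\S\S8.1, 8.2, 8.4).
\end{itemize}
By (S3), simplicial cochains give a bounded complex $K^\bullet$ of finitely generated free $\KK[\Gamma]$-modules with the following property. For any field $\KK'\supset\KK$ and any character $\chi:\Gamma\to(\KK')^\times$, the complex $K^\bullet\otimes_\chi\KK'$ computes the cohomology of $\G$ twisted by $\chi$. Choose a non-zero minor of maximal size in each differential of $K^\bullet$. If $\chi$ annihilates none of these minors, then
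\begin{equation}\label{E:generic}
 \dim H^i(K^\bullet\otimes_\chi\KK')=\beta_i\qquad\text{for all }i.
\end{equation}
For $\KK=\mathbb C$ and $\chi(\gamma)=e^{-T\gamma}$ the minors become non-zero exponential sums in $T$. So \eqref{E:generic} holds for $T$ outside a discrete set.

\subsection{Theorem~\ref{T:sheaf} implies Theorems~\ref{T:prim} and~\ref{T:main}}
Attach an open collar to $M$ to obtain a manifold $X$. Give $X$ a real analytic structure for which $\p M$ and $\p A$ are analytic submanifolds. (Approximate defining functions by analytic ones and apply an isotopy.) Near $\p M$ the form $\omega$ is the sum of an exact form and the pull-back of a smooth closed form on $\p M$. So it extends to a closed form on $X$ with the same periods and the same smoothness. Extend $\G=\F_{M\setminus A}$ by zero.

Let $\Lambda$ be the set of covectors described by (Z1)--(Z4). It is closed and conic, and it satisfies the second inclusion in \eqref{E:Lam}. For the first inclusion we use the microsupports of open and closed half-spaces, and of a closed half-space in a hyperplane \cite[\S5.3]{KS}. They give (Z1)--(Z3) at once. At a point of $\p A$, the microsupport of $\F_A$ is described by (Z4) and contains that of $\F_M$. So the sequence $0\to\G\to\F_M\to\F_A\to0$ gives $\SSup(\G)\subset\Lambda$ there as well.

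Finally, $m_i$ vanishes for $i<0$ and for large $i$. Hence so does $q_i$, and $\cQ$ is a polynomial. \hfill$\square$

\section{Exactness near the critical set}\label{S:exact}

In this section we prove the following statement.

\begin{Thm}\label{T:sard}
Let $X$ be a connected smooth $n$-manifold without boundary. Let $\omega$ be a closed 1-form on $X$ with finitely generated period group, satisfying \eqref{E:reg}. Let $g_a:Y_a\to X$ be finitely many smooth maps of closed manifolds of dimension less than $n$. Let $Z\subset X$ be a compact set, each point of which is a zero of $\omega$ or the image of a zero of some $g_a^*\omega$. Then every component of $Z$ has a normalized primitive, and $\omega$ is exact near $Z$.
\end{Thm}

This gives the first two assertions of Theorem~\ref{T:sheaf}. Indeed, let $S$ be as in \eqref{E:Lam}. If $\dim S=n$, then $T^*_SX$ lies in the zero section. If $\dim S<n$, the uniformization theorem \cite[Theorem~0.1]{BM} gives a closed analytic manifold $Y$ of dimension $\dim S$ and an analytic map $g$ of $Y$ onto $\overline S$. Since $S$ is open in $\overline S$, the form $g^*\omega$ vanishes at every preimage of a point $x\in S$ with $\omega_x\in T^*_SX$.

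The next lemma is Yomdin's theorem \cite{Yo}. We recall the argument because we need $o$ rather than $O$.

\begin{Lem}\label{L:yomdin}
Let $f$ be a $C^k$ function on a manifold of dimension at most $d$, where $d,k\ge1$. Let $E$ be a compact set of critical points of $f$. Then $f(E)$ can be covered by $o(\delta^{-d/k})$ intervals of length $\delta$, as $\delta\to0$.
\end{Lem}

\begin{proof}
We may work in $\RR^d$. We use the following result of \cite{Yo}; see also \cite[Chapter~1]{YC}. If $P$ is a polynomial of degree at most $k$ on a cube of side $\eps$, then its values on the set $\{|\nabla P|\le a\}$ are covered by $c(d,k)$ intervals of length $a\eps$.

Fix $\eta>0$ and cover $E$ by $O(\eps^{-d})$ cubes of side $\eps$. The $k$-th derivatives of $f$ are uniformly continuous near $E$. So for small $\eps$, on each cube the Taylor polynomial $P$ of degree $k$ satisfies $|f-P|\le\eta\eps^k$ and $|\nabla f-\nabla P|\le\eta\eps^{k-1}$. Hence $f(E)$ is covered by $c'\eps^{-d}=c'(3\eta/\delta)^{d/k}$ intervals of length $\delta=3\eta\eps^k$, where $c'$ does not depend on $\eta$.
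\end{proof}

\subsection{Proof of Theorem~\ref{T:sard}}
Let $\tX\to X$ be the covering with group $\Gamma$ on which $\omega=df$ and $f(\gamma x)=f(x)+\gamma$. Give $\tX$ a complete invariant metric. Let $C$ be a component of $Z$, and let $\tC$ be its preimage. Since $k\ge n$, the Morse-Sard theorem applies to $f$ and to its compositions with the lifts of the maps $g_a$. It shows that $f(\tC)$ has measure zero. Hence
\begin{equation}\label{E:const}
 f\text{ is constant on every connected subset of }\tC.
\end{equation}

It is enough to find a continuous section of the covering over $C$. Such a section extends to a neighborhood of $C$. Its composition with $f$ is a primitive of $\omega$, which is constant on $C$ by \eqref{E:const}. Each neighborhood of a component contains an open and closed subset of $Z$ containing that component. So $Z$ is then a finite disjoint union of compact sets near which $\omega$ is exact, and $\omega$ is exact near $Z$.

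\emph{Assume that there is no continuous section over $C$.} In particular $r\ge1$. We obtain a contradiction in five steps.

\subsubsection*{Step 1. Every point of $\tC$ lies in compact connected subsets of $\tC$ of arbitrarily large diameter}
Suppose that a component $C_0$ of $\tC$ is compact. Then $C_0$ is the intersection of the compact open subsets of $\tC$ which contain it. The projection of each such subset is open and closed in $C$, so it equals $C$. By compactness $C_0$ projects onto $C$. By \eqref{E:const} this projection is injective, so its inverse is a continuous section. This contradicts our assumption.

Thus all components of $\tC$ are unbounded. The claim now follows from the boundary bumping theorem: if a closed connected set meets a compact ball and is not contained in it, then every component of the intersection meets the boundary of the ball.

\subsubsection*{Step 2. A graph}
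Fix finitely many small open balls $B_j\subset\tX$ whose projections cover $C$. By Step~1, every component of $\tC\cap\overline B_j$ meets the sphere $\p B_j$. So \eqref{E:const} gives
\[
 f(\tC\cap B_j)\subset f(\tC\cap\p B_j).
\]
The set on the right consists of critical values of $f|_{\p B_j}$ and of the compositions of $f$ with the lifts of the $g_a$, taken on compact sets. All these functions are defined on manifolds of dimension at most $n-1$.

For $\delta\in\{1,\frac12,\frac14,\dots\}$ define a graph $\Theta_\delta$. Its vertices are the triples $v=(j,m,\gamma)$, with $m\in\ZZ$ and $\gamma\in\Gamma$, for which the set
\[
 P_v=\gamma\big(\tC\cap B_j\cap\{|f-m\delta|<\delta\}\big)
\]
is not empty. Two vertices are adjacent if their sets intersect. The sets $P_v$ form an open cover of $\tC$ and have bounded diameters. Define the \emph{height} of $v$ by $\tau(v)=m\delta+\gamma$. Then $|f-\tau(v)|<\delta$ on $P_v$, so the heights of adjacent vertices differ by less than $2\delta$. Fix a norm $\|\cdot\|$ on $\Gamma\otimes\RR$. The third coordinates of adjacent vertices differ by an element of norm at most $c$, where $c$ does not depend on $\delta$.

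The group $\Gamma$ acts freely on $\Theta_\delta$. Let $N=N(\delta)$ be the number of orbits of vertices. If $n=1$, then $N$ is bounded. Otherwise Lemma~\ref{L:yomdin} gives $N=o(\delta^{-(n-1)/k})$. In both cases \eqref{E:reg} implies
\begin{equation}\label{E:small}
 \delta N^{r-1}\to0\qquad\text{as }\delta\to0.
\end{equation}

\subsubsection*{Step 3. The stabilizers}
The quotient $\Theta_\delta/\Gamma$ is connected because $C$ is connected. So $\Gamma$ permutes the components of $\Theta_\delta$ transitively, and they all have the same stabilizer $\Gamma_\delta$. A closed path in the quotient is a sum of simple closed paths. Hence $\Gamma_\delta$ is generated by elements each of which moves some vertex by a graph distance at most $N$.

We have $\Gamma_\delta\ne0$. Otherwise the union of the sets $P_v$ over one component of $\Theta_\delta$ would be an open subset of $\tC$ whose translates partition $\tC$, and it would define a section.

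The map $(j,m,\gamma)\mapsto(j,\lfloor m/2\rfloor,\gamma)$ from $\Theta_{\delta/2}$ to $\Theta_\delta$ is equivariant and enlarges the sets $P_v$. So $\Gamma_{\delta/2}\subset\Gamma_\delta$. Therefore there is a group $L\subset\Gamma$ of rank $s$, $1\le s\le r$, which contains $\Gamma_\delta$ as a subgroup of finite index for all small $\delta$. We consider only such $\delta$. Let $\ell:L\otimes\RR\to\RR$ be the linear extension of the inclusion $L\subset\RR$.

Let $\Delta$ be the largest difference between the heights of two vertices at distance at most $N$. It is positive, since $\Gamma_\delta\neq0$. Put
\[
 B=\big\{x\in L\otimes\RR:\ |\ell(x)|\le4\Delta,\ \ \|x\|\le4cN\big\}.
\]
If $\gamma\in\Gamma_\delta$ moves some vertex by a distance at most $4N$, then $\gamma\in B$. In particular, $B\cap L$ contains $s$ linearly independent vectors.

\subsubsection*{Step 4. A lower bound for $\#(B\cap L)$}
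Take a path of length at most $N$ from a vertex $v$ to a vertex of height $\tau(v)+\Delta$. For each integer $l$ with $0\le6l\delta\le\Delta$, let $u_l$ be the first vertex of the path whose height is at least $\tau(v)+6l\delta$. We get $p>\Delta/(6\delta)$ vertices whose heights differ pairwise by more than $4\delta$.

By Step~1, choose a compact connected subset of $\tC$ which meets $P_{u_l}$ and is so large that it meets at least $N$ of the sets $P_w$. The corresponding vertices $w$ span a connected subgraph containing $u_l$. So at least $N$ of them lie within distance $N$ of $u_l$. By \eqref{E:const}, their heights differ from $\tau(u_l)$ by less than $2\delta$. Hence these subgraphs are disjoint for different $l$.

We have found $pN$ vertices within distance $2N$ of $v$. At least $p$ of them lie in one orbit. Comparing them with one of their number, we obtain $p$ distinct elements of $\Gamma_\delta$ which move that vertex by at most $4N$. Thus
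\begin{equation}\label{E:lower}
 \#(B\cap L)\ \ge\ \Delta/(6\delta).
\end{equation}

\subsubsection*{Step 5. An upper bound for $\#(B\cap L)$}
We use a weak form of Blichfeldt's inequality. Normalize the volume so that $L$ has covolume one. The parallelepiped spanned by $s$ independent vectors of $B\cap L$ lies in $sB$ and contains a fundamental domain $\Pi$ of $L$. The sets $x+\Pi$, $x\in B\cap L$, are disjoint and lie in $(s+1)B$. Since $\ell$ is a fixed non-zero functional, we get
\[
 \#(B\cap L)\ \le\ (s+1)^s\vol B\ \le\ c'\Delta N^{s-1},
\]
with $c'$ independent of $\delta$. Together with \eqref{E:lower} this gives $1\le6c'\delta N^{r-1}$, which contradicts \eqref{E:small}. \hfill$\square$

\section{Two counting lemmas}\label{S:count}

\begin{Lem}\label{L:comp}
Let $\mathcal K$ be a bounded complex of sheaves of vector spaces on a compact metrizable space $Y$. Then $\dim H^i(Y;\mathcal K)=\sum_C\dim H^i(C;\mathcal K)$ in $\Nb$, where $C$ runs over the components of $Y$.
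\end{Lem}

\begin{proof}
The space $H^i(C;\mathcal K)$ is the direct limit of the cohomology of the open and closed neighborhoods of $C$. Finitely many components have disjoint neighborhoods of this kind. So $H^i(Y;\mathcal K)$ maps onto every finite product of the spaces $H^i(C;\mathcal K)$. A class which vanishes on every component vanishes on the members of some finite partition of $Y$ into open and closed sets, so it is zero. Thus $H^i(Y;\mathcal K)$ also injects into the full product.
\end{proof}

The second lemma is a variant of the Morse relations of \cite{Mo,BMS}. Let $P(t)$, $0\le t\le1$, be vector spaces with compatible maps $P(t)\to P(s)$ for $s\le t$. Assume that
\begin{itemize}
\item[\textbf{(P1)}] $P(0)$ and $P(1)$ are finite dimensional, and for $s<t$ the map $P(t)\to P(s)$ has finite rank $r(s,t)$;
\item[\textbf{(P2)}] $P(t)=\varprojlim_{s<t}P(s)$ for $t>0$.
\end{itemize}
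For $0\le t<1$ put $P(t+)=\varinjlim_{u>t}P(u)$. Let $\kappa(t)$ and $\chi(t)$ be the dimensions of the kernel and of the cokernel of $P(t+)\to P(t)$. Let $\rho$ denote the map $P(1)\to P(0)$.

\begin{Lem}\label{L:pers}
There is $b\in\Nb$ such that
\[
 \sum_{0\le t<1}\kappa(t)=\dim\Ker\rho+b,\qquad
 \sum_{0\le t<1}\chi(t)=\dim\Coker\rho+b .
\]
\end{Lem}

\begin{proof}
We first show that for $s<t$
\begin{align}
 \dim P(t)&\le r(s,t)+\sum_{s\le u<t}\kappa(u),\label{E:k}\\
 \dim P(s)&\le r(s,t)+\sum_{s\le u<t}\chi(u).\label{E:c}
\end{align}
A monotone, left continuous, integer valued function changes only by its jumps to the right.

By (P2), a finite dimensional subspace of $P(u)$ injects into $P(u')$ for $u'<u$ close to $u$. So the non-decreasing function $u\mapsto r(u,t)$ is left continuous and tends to $\dim P(t)$ as $u\uparrow t$. Its limit from the right at $u$ is the rank of $P(t)\to P(u+)$, so its jump at $u$ is at most $\kappa(u)$. This proves \eqref{E:k}.

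By (P1) the inverse systems satisfy the Mittag-Leffler condition. So by (P2) the image of $P(u)$ in $P(s)$ is the intersection of the images of $P(u')$, $s<u'<u$. Hence the non-increasing function $u\mapsto r(s,u)$ is left continuous. Its limit from the right at $u$ is the rank of $P(u+)\to P(s)$. So it drops by at most $\chi(u)$ at $u>s$, and its limit at $s$, increased by $\chi(s)$, equals $\dim P(s)$. This proves \eqref{E:c}.

If both sums in the lemma are infinite, take $b=\infty$. Suppose that one of them is finite. By \eqref{E:k} or \eqref{E:c}, the function $\dim P(t)$ is bounded. The same inequality shows that on each interval between the finitely many points contributing to this sum, the maps are all injective or all surjective. So there are $0=t_0<\dots<t_l=1$ such that all maps within each interval $(t_j,t_{j+1})$ are isomorphisms. By (P2), $P(t_j+)\cong P(t_{j+1})$. Thus $\kappa$ and $\chi$ vanish away from the points $t_j$, both sums are finite, and
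\[
 \sum\kappa-\sum\chi=\dim P(1)-\dim P(0)=\dim\Ker\rho-\dim\Coker\rho .
\]
Finally, $b=\sum\kappa-\dim\Ker\rho$ is non-negative by \eqref{E:k} with $s=0$, $t=1$.
\end{proof}

\section{Proof of the Novikov inequalities}\label{S:proof}

Here we finish the proof of Theorem~\ref{T:sheaf}. We already know that $\omega$ is exact near $Z$.

\subsection{Passage to a circle valued function}
Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$. Write $[\omega]=\sum\gamma_l\xi_l$ with $\xi_l\in H^1(X;\ZZ)$. The numbers $\gamma_l$ are linearly independent over $\mathbb Q$, so every $\xi_l$ vanishes on a neighborhood of $Z$. Represent $\xi_l$ by a smooth closed form $\alpha_l$ which is zero near $Z$, and put
\[
 \omega'=\omega+\sum_l(s_l-\gamma_l)\alpha_l,\qquad s_l\in\mathbb Q .
\]
The set $\Lambda$ is closed and lies over a compact subset of $X$. So if the $s_l$ are close to the $\gamma_l$, then $\omega'$ has the same critical set $Z$ as $\omega$, and $\omega'=\omega$ near $Z$. Let $d>0$ be a common denominator of the $s_l$. Then $d\cdot\omega'$ is the differential of a $C^k$ map $\theta:X\to\RR/\ZZ$. Its critical set and its local cohomology groups are those of $\omega$. The map $\theta$ is constant on each component of $Z$.

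Define $\sigma:\Gamma\to\ZZ$ by $\sigma(\gamma_l)=ds_l$. We choose $(s_l)$ outside finitely many hyperplanes, so that $\sigma$ is injective on the finite set of elements of $\Gamma$ occurring in the minors of Subsection~\ref{SS:facts}. Then \eqref{E:generic} applies to the character $\gamma\mapsto z^{\sigma(\gamma)}\in\KK(z)$. Hence
\begin{equation}\label{E:betaz}
 \beta_i=\dim_{\KK(z)}H^i(X;\G\otimes\theta^{-1}\cL_z),
\end{equation}
where $\cL_z$ is the rank one local system on the circle with monodromy $z$.

By the Morse-Sard theorem, the restrictions of $\theta$ to the submanifolds $S$ of \eqref{E:Lam} have a common regular value. We may assume that it is $0$. By compactness there is $\eps\in(0,1/4)$ such that
\begin{equation}\label{E:nonchar}
 \pm d\theta_x\notin\Lambda\qquad\text{whenever }\theta(x)\in(-2\eps,2\eps)\bmod\ZZ .
\end{equation}

\subsection{The local terms}
Let $\overline X=\{(x,t)\in X\times\RR:\theta(x)=t\bmod\ZZ\}$, let $f(x,t)=t$, and let $\overline\G$ be the pull-back of $\G$. The function $f$ is proper on the support of $\overline\G$. Put $\cH=Rf_*\overline\G$. This is the pull-back of $R\theta_*\G$ to $\RR$. By proper base change,
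\[
 W_t:=R\Gamma_{[t,\infty)}(\cH)_t\cong
 R\Gamma\big(f^{-1}(t);\,R\Gamma_{\{f\ge t\}}(\overline\G)|_{f^{-1}(t)}\big).
\]
By (S1), the complex of sheaves on the right is supported on a copy of $Z\cap\theta^{-1}(t)$. The components of this set are components $C$ of $Z$, and near each of them $f-t$ is a positive multiple of $h_C$. So Lemma~\ref{L:comp} and \eqref{E:loc2} give
\begin{equation}\label{E:mW}
 m_i=\sum_{0\le t<1}\dim H^i(W_t).
\end{equation}
By \eqref{E:nonchar}, the same argument shows that $R\Gamma_{[t,\infty)}(\cH)_t$ and $R\Gamma_{(-\infty,t]}(\cH)_t$ both vanish when $t$ is within $2\eps$ of an integer. There the microsupport of $\cH$ lies in the zero section, so its cohomology sheaves are locally constant.

Set $P^i(t)=H^i((-\eps,t);\cH)$ for $0\le t\le1$. By local constancy,
\[
 P^i(0)=H^i(\cH_0),\qquad P^i(1)=H^i([0,1];\cH),\qquad P^i(t)=H^i((-2\eps,t);\cH).
\]
Let $I$ be an open interval which is relatively compact in an open interval $J$. Then $H^i(J;\cH)\to H^i(I;\cH)$ has finite rank by (S2). Indeed, it factors through the cohomology of a finite union of closed coordinate balls in $f^{-1}(J)$ which covers the part of the support of $\overline\G$ lying over $\overline I$. This proves (P1). The Mittag-Leffler condition in degree $i-1$ then gives (P2), cf.\ \cite[Proposition~2.7.1]{KS}.

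Take the exact sequence of the pair $((-\eps,u),(-\eps,t))$ and let $u\downarrow t$. We obtain
\[
 P^{i-1}(t+)\to P^{i-1}(t)\to H^i(W_t)\to P^i(t+)\to P^i(t).
\]
Thus $\dim H^i(W_t)=\kappa^i(t)+\chi^{i-1}(t)$ in the notation of Section~\ref{S:count}. Let $\rho_0^i,\rho_1^i:P^i(1)\to P^i(0)$ be the restrictions to the two ends of $[0,1]$, where we identify $\cH_1$ with $\cH_0$. By \eqref{E:mW} and Lemma~\ref{L:pers}, there are $b_i\in\Nb$ such that
\begin{equation}\label{E:m}
 m_i=\dim\Ker\rho_0^i+\dim\Coker\rho_0^{i-1}+b_i+b_{i-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{T:sheaf}}
Let $\pi:[0,1]\to\RR/\ZZ$ be the projection. On the circle there is an exact sequence
\[
 0\to\cL_z\to\pi_*\KK(z)\to\KK(z)_{\{0\}}\to0,
\]
whose last map sends the values $(a_0,a_1)$ at the two ends to $a_0-za_1$. Tensor it with $R\theta_*\G$ and take cohomology. By the projection formula and \eqref{E:betaz},
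\begin{equation}\label{E:b}
 \beta_i=\dim\Ker(\rho_0^i-z\rho_1^i)+\dim\Coker(\rho_0^{i-1}-z\rho_1^{i-1}),
\end{equation}
where the dimensions are taken over $\KK(z)$. The rank of $\rho_0^i-z\rho_1^i$ over $\KK(z)$ is at least its rank at $z=0$. Let $e_i\ge0$ be the difference of these ranks. Comparing \eqref{E:m} with \eqref{E:b}, we find
\[
 m_i=\beta_i+(b_i+e_i)+(b_{i-1}+e_{i-1}).
\]
The theorem follows with $q_i=b_i+e_i$. \hfill$\square$

\section{The optimal smoothness}\label{S:sharp}

In this section we prove Theorem~\ref{T:sharp}. For $n\ne2$ the implication (2)$\Rightarrow$(1) is contained in Theorem~\ref{T:sard}.

\subsection{Surfaces}
Let $\omega$ be a closed 1-form of class $C^1$ on a closed surface $X$. Let $Z$ be its set of zeros and let $W=X\setminus Z$. By the Morse-Sard theorem it is enough to show that $\omega$ is exact near $Z$. Passing to the orientation cover and averaging the primitive, we may assume that $X$ has an area form $\Omega$. The flow $\Phi_t$ of the vector field $v$ defined by $\iota_v\Omega=\omega$ preserves $\Omega$ and $W$.

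Let $\eta$ be a smooth closed 1-form on $X$ with $\eta|_W=du$. The function
\[
 u\circ\Phi_1-u=\int_0^1\eta(v)\circ\Phi_t\,dt
\]
is bounded on $W$. If $u_R$ is the truncation of $u$ at $\pm R$, then $u_R\circ\Phi_1-u_R$ has integral zero. Dominated convergence gives $\int_W\eta(v)\Omega=0$, that is, $\int_X\eta\wedge\omega=0$. So $[\omega]$ annihilates the kernel of $H^1(X;\RR)\to H^1(W;\RR)$. By Poincar\'e duality, it is represented by a form with compact support in $W$. Hence $\omega$ is exact near $Z$.

\subsection{The bound $k\ge n$}
For $n\ge2$, Whitney \cite{Wh} constructed a $C^{n-1}$ function on $\RR^n$ which is not constant on an arc of critical points. Multiply it by a cut-off function equal to one near the arc. Add its differential to a smooth closed form of rank $r$ which vanishes on a coordinate ball. The component of the zero set containing the arc has no normalized primitive. So (1) implies $k\ge n$.

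It remains to construct an example with $k=(n-1)(r-1)-1$ for $n,r\ge3$. We use a variant of the solenoid construction.

\begin{Lem}\label{L:emb}
Let $n,r\ge3$. There are a compact handlebody $H\subset\RR^n$, a basis $e_1,\dots,e_r$ of $H_1(H;\ZZ)$ and a constant $c>0$ with the following property. For arbitrarily small $\eps>0$ there are an integer $D\ge c\,\eps^{1-n}$ and a smooth embedding $\varphi$ of $H$ into its interior such that $|d\varphi(w)|\ge c\,\eps|w|$ for all tangent vectors $w$, and
\[
 \varphi_*e_i=e_{i+1}-De_i\quad(i<r),\qquad\varphi_*e_r=e_1 .
\]
\end{Lem}

\begin{proof}
Let $H$ be the product of a planar disc with $r$ holes and the cube $[-3,3]^{n-2}$, with rounded corners. Let $e_i$ be the loop around the $i$-th hole. Surround the holes by disjoint congruent square annuli $Q_i$, with rational vertices and with sides parallel to the axes. Let $p_i$ be an outer corner of $Q_i$, and put $T_i=Q_i\times[0,1]^{n-2}$. The handlebody $H$ is a thickening of a trivalent graph. We choose it so that $e_1,\dots,e_r$ are the cycles defined by the edges $a_1,\dots,a_r$ outside a spanning tree.

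Since $n\ge3$, we can embed this graph in the interior of $H$, away from the sets $T_i$, so that $e_i$ goes to $e_{i+1}$ (indices modulo $r$). For $i<r$, move the edge $a_i$ so that it meets $T_i$ exactly in an arc of $\{p_i\}\times[0,1]^{n-2}$ joining $(p_i,0,\dots,0)$ to $(p_i,1,\dots,1)$. We may assume that the embedded graph lies in the 1-skeleton of a cubical grid adapted to the $T_i$. All these choices are made once.

Now refine the grid to mesh $\eps$, with $1/\eps$ an even integer. The grid points of $[0,1]^{n-2}$ are odd in number, and one can visit each of them once along a grid path from $(0,\dots,0)$ to $(1,\dots,1)$. Over each of these points except the last, draw a square spiral in $Q_i$ whose successive turns are at distance $\eps$. Let the spirals run alternately from $p_i$ to the adjacent inner corner and back, always rotating in the direction of $-e_i$. Join consecutive spirals by grid edges. We obtain an embedded grid path in $T_i$ with the same ends as the arc above. It winds $D\ge c\,\eps^{1-n}$ times in the direction of $-e_i$. Substitute it for that arc. The new embedded graph induces the required map on homology.

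It remains to thicken this graph. After dilation by $1/\eps$ it is a subgraph of the unit grid. So a regular neighborhood of it is assembled from finitely many standard pieces: straight tubes, bends and trivalent junctions. Map the $0$-handles of $H$ to the junctions by orientation preserving diffeomorphisms from a fixed finite list. Stretch each $1$-handle along its tube, matching the frames by a bounded rotation in the last piece. The inverse of this map has a bounded derivative, uniformly in $\eps$, because stretching does not shorten tangent vectors. Dilating back and decreasing $c$, we get $|d\varphi(w)|\ge c\,\eps|w|$.
\end{proof}

\subsection{A form which is not exact near its zeros}
Let $\varphi$ be as in Lemma~\ref{L:emb} and let $k=(n-1)(r-1)-1$. The equation $\mu(\mu+D)^{r-1}=1$ has a root $\mu\in(0,D^{1-r})$. The class $\xi\in H^1(H;\RR)$ defined by $\xi(e_i)=(\mu+D)^{i-1}$ satisfies $\varphi^*\xi=\mu\xi$. Put $R=(c\eps)^{-1}$. Then $\mu R^k=O(\eps)$, so we can fix $\eps$ such that
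\[
 R>1,\qquad \mu R^k<1 .
\]

Let $X$ be the double of $H$. Extend $\xi$ to $X$ by the folding map, and represent it by a smooth closed form $\alpha$. On $\varphi(H)$ the form $\mu\varphi_*\alpha-\alpha$ is exact. Write it as $dg$, where $g$ is smooth and has compact support in the interior of $H$. Let $g_m=\mu^m g\circ\varphi^{-m}$ on $\varphi^m(H)$, extended by zero. By induction on $m$,
\begin{equation}\label{E:self}
 \alpha+dg_0+\dots+dg_{m-1}=\mu^m(\varphi^m)_*\alpha\qquad\text{on }\varphi^m(H).
\end{equation}

The first derivative of $\varphi^{-m}$ is bounded by $R^m$. The chain rule and induction on $j$ show that its $j$-th derivative is $O(R^{jm})$ as $m\to\infty$. Hence $\|g_m\|_{C^k}=O((\mu R^k)^m)$, and
\[
 \omega=\alpha+\sum_{m\ge0}dg_m
\]
is a closed form on $X$ with $C^k$ local primitives. The right hand side of \eqref{E:self} is $O((\mu R)^m)$. So $\omega$ vanishes on the compact connected set $C_0=\bigcap_m\varphi^m(H)$. Every neighborhood of $C_0$ contains some $\varphi^m(H)$, and $(\varphi^m)^*[\omega]=\mu^m\xi\ne0$. Thus $\omega$ is not exact in any neighborhood of $C_0$.

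The rank of $\omega$ is at most $r$. It cannot be smaller, by Theorem~\ref{T:sard}, because $k\ge\max\{n,(n-1)(r-2)\}$. The proof of Theorem~\ref{T:sharp} is complete. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BMS} U.~Bauer, A.~M. Medina-Mardones, and M.~Schmahl, \emph{Persistent homology for functionals}, arXiv:2107.14247.

\bibitem{BM} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BF} M.~Braverman and M.~Farber, \emph{Novikov type inequalities for differential forms with non-isolated zeros}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997), 357--375.

\bibitem{BS} M.~Braverman and V.~Silantyev, \emph{Kirwan-Novikov inequalities on a manifold with boundary}, Trans. Amer. Math. Soc. \textbf{358} (2006). Numbering as in arXiv:math/0403473.

\bibitem{FJ} H.~Fan and J.~Jost, \emph{Conley index theory and Novikov-Morse theory}, arXiv:math/0312018.

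\bibitem{FKLZ} M.~Farber, T.~Kappeler, J.~Latschev, and E.~Zehnder, \emph{Smooth Lyapunov 1-forms}, Enseign. Math. \textbf{50} (2004); arXiv:math/0304137.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem{KP} F.~Kirwan and G.~Penington, \emph{Morse theory without nondegeneracy}, arXiv:1906.10804.

\bibitem{La} F.~Laudenbach, \emph{A Morse complex on manifolds with boundary}, Geom. Dedicata \textbf{153} (2011), 47--57.

\bibitem{Mo} M.~Morse, \emph{Rank and span in functional topology}, Ann. of Math. \textbf{41} (1940), 419--454.

\bibitem{No} S.~P. Novikov, \emph{Multivalued functions and functionals. An analogue of the Morse theory}, Soviet Math. Dokl. \textbf{24} (1981), 222--226.

\bibitem{Or} R.~Orita, \emph{Morse-Bott inequalities for manifolds with boundary}, arXiv:1609.02381.

\bibitem{ST} P.~Schapira and N.~Tose, \emph{Morse inequalities for $\RR$-constructible sheaves}, Adv. Math. \textbf{93} (1992), 1--8.

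\bibitem{Wh} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

\bibitem{Yo} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math., vol.~1834, Springer, 2004.

\end{thebibliography}
\end{document}
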